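\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}
\def\DD{\hbox{-}}
\def\CC{\hbox{-}\cdots\hbox{-}}

\title{Four-colouring triangle-free graphs with no long even hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph a {\em tetragraph} if it has no triangle and all its induced cycles of even length have length four. Lagoutte proved that tetragraphs have bounded chromatic number, and a conjecture of Wu, Xu and Xu asserts that they are three-colourable. We prove that they are four-colourable. We also prove the conjecture for tetragraphs with no cycle of length five, and for those with no induced cycle of length divisible by three.
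\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and a {\em hole} is an induced cycle with at least four vertices. Call a graph a {\em tetragraph} if it has no triangle and each of its even holes has length four.

Chudnovsky and Seymour~\cite{CS} three-coloured the graphs of girth five with no longer odd hole, and their method has since been extended to larger odd girth (see~\cite{Chen1,WXX}). Wu, Xu and Xu proposed an even analogue (see~\cite{Chen2,WW}): for every $\ell\ge2$, graphs of girth $2\ell$ with no longer even hole are three-colourable. This was proved for $\ell\ge 5$ by Chen~\cite{Chen2} and for $\ell=4$ by Wang and Wu~\cite{WW}. Both proofs find a vertex of degree two or a clique cutset. As Chen points out, that is impossible when $\ell=2$, the case of tetragraphs, because of the complete bipartite graphs.

Lagoutte~\cite{Lag} proved that tetragraphs have bounded chromatic number, and this also follows from a theorem of Scott and Seymour~\cite{SS}. Those arguments give large constants, and as far as we know no bound close to three has been proved before. Our main result is:

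\begin{thm}\label{main}
Every tetragraph is four-colourable.
\end{thm}

This is one colour short of the conjecture, which we do not settle in general. But the same proof gives the conjectured bound in two cases:

\begin{thm}\label{three}
Let $G$ be a tetragraph.
\begin{itemize}
\item If $G$ has no cycle of length five, then $G$ is three-colourable. More generally, if $k\ge3$ is odd and $G$ has no odd cycle of length at most $k+2$, then $G$ has a homomorphism to the cycle of length $k$.
\item If $G$ has no hole of length divisible by three, then $G$ is three-colourable.
\end{itemize}
\end{thm}

We need some terminology. A {\em square} is a cycle of length four, and $|Z|$ denotes the length of a cycle $Z$. Disjoint sets are {\em anticomplete} if no edge joins them, and a hole is {\em dominating} if every vertex has a neighbour in it.

Let $C$ be an odd hole of a tetragraph, and let $v\notin V(C)$ have exactly two neighbours in $C$. The even path of $C$ between them makes a hole with $v$, so it has length two. We call $v$ a {\em clone} of the middle vertex $c$ of this path. Replacing $c$ by $v$ gives another odd hole of the same length, and we call this operation a {\em swap}. An odd hole is {\em prime} if no vertex has three neighbours in it, or in any hole obtainable from it by swaps. Thus every cycle of length five is a prime hole, and a prime hole remains prime in each induced subgraph containing it.

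Cycles will have a direction, and we regard each as a vector in $\mathbb{R}^{E(G)}$ in the usual way. The {\em cycle space} is their span. Let $\mathcal{Q}(G)$ be its quotient by the span of the squares, and let $[Z]$ be the image of $Z$ in $\mathcal{Q}(G)$. Prime holes matter because of the following observation.

\begin{thm}\label{split}
Let $Z$ be a cycle of a tetragraph, neither a square nor a prime hole. Then $[Z]=[Z_1]+\cdots+[Z_m]$ for some cycles $Z_1,\ldots,Z_m$ shorter than $Z$, where either
\begin{itemize}
\item $m=2$ and $\sum|Z_i|=|Z|+2$; or
\item $Z$ is a hole, $m\ge3$, and $\sum|Z_i|=|Z|+2m$.
\end{itemize}
\end{thm}
\Proof
If $Z$ has a chord, the first outcome holds. Otherwise $Z$ is an odd hole and is not prime. Swaps change neither $[Z]$ nor $|Z|$, so we may assume that some vertex $v$ has $m\ge3$ neighbours in $Z$. They divide $Z$ into $m$ paths, each of length at least two, and adding $v$ to these paths gives the cycles of the second outcome. This proves \ref{split}.~\bbox

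A {\em weighting} of $G$ assigns an odd integer $f(u,v)=-f(v,u)$ to each ordered pair of adjacent vertices, so that every square has weight zero. Here the {\em weight} $f(Z)$ of a cycle $Z$ is the sum of $f$ around $Z$. It depends linearly on $[Z]$, and has the same parity as $|Z|$. We will prove:

\begin{thm}\label{weight}
Every tetragraph has a weighting in which every prime hole has weight $\pm1$.
\end{thm}

Passing from weights to colours is a form of Minty's argument~\cite{Minty}; it was used for homomorphisms to odd cycles by Gerards~\cite{Ger}.

\bigskip
\noindent{\bf Proof of \ref{main} and \ref{three}, assuming \ref{weight}.}\ \ 
We may assume that $G$ is connected. Let $f$ be as in \ref{weight}.

\step{1}{Let $k\ge2$, and suppose that every odd cycle has length at least $k+3$. Then $k|f(Z)|\le|Z|-3$ for every cycle $Z$.}
This is true for squares and prime holes. For any other cycle we apply \ref{split} and induction on $|Z|$. The two outcomes give $k|f(Z)|\le|Z|+2-6$ and $k|f(Z)|\le|Z|+2m-3m$ respectively. This proves (1).

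\step{2}{Suppose that no hole has length divisible by three. Then $3|f(Z)|\le|Z|-2$ for every cycle $Z$.}
Again this is true for squares and prime holes, and we use induction. The first outcome of \ref{split} gives $3|f(Z)|\le|Z|+2-4$. The second gives $3|f(Z)|\le|Z|$. Here equality is impossible since $Z$ is a hole, and the two sides have the same parity. This proves (2).

\step{3}{Suppose that $k|f(Z)|\le|Z|$ for every cycle $Z$. If $k=2$ then $G$ is four-colourable, and if $k\ge3$ is odd then $G$ has a homomorphism to the cycle of length $k$.}
Replace each edge by two opposite arcs, and give the arc from $u$ to $v$ length $kf(u,v)+1$. No directed cycle has negative length, so we may define $d(v)$ to be the distance to $v$ from some fixed vertex. For adjacent $u,v$,
$$|d(v)-d(u)-kf(u,v)|\le1.$$
If $k=2$, then $d(v)-d(u)$ is not divisible by four, and so $d$ modulo four is a colouring. If $k$ is odd, then all arcs have even length, and $d(v)/2-d(u)/2$ is congruent to $(k\pm1)/2$ modulo $k$. Joining the residues modulo $k$ that differ by $(k\pm1)/2$ gives a cycle of length $k$. This proves (3).

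\medskip
Now \ref{main} follows from (1) and (3) with $k=2$. The first statement of \ref{three} follows from (1) and (3), and the second from (2) and (3).~\bbox

To prove \ref{weight} we use the main idea of~\cite{CS}. A path that jumps across an odd hole closes cycles of both parities. So the rest of the graph can attach to the hole only in a few ways, and these yield cutsets. Here is the kind of cutset we obtain. A set $X\subseteq V(G)$ is a {\em guarded cutset} if $V(G)\setminus X$ is the union of two nonempty anticomplete sets $A,B$, and there is a set $H\subseteq X$ such that
\begin{itemize}
\item $G[H]$ is a single vertex, a single edge, or a cycle of length five;
\item $H$ is anticomplete to $A$; and
\item for all $y,y'\in X\setminus H$, possibly equal, there are $c,c'\in H$, equal or adjacent, such that $yc$ and $y'c'$ are edges.
\end{itemize}

\begin{thm}\label{decomp}
If $G$ is a tetragraph, then either every prime hole of $G$ is dominating, or $G$ has a guarded cutset.
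\end{thm}

In~\cite{CS}, colourings of the two sides of a cutset are matched by Kempe changes. We will match weightings instead. (Working with cycles modulo squares is familiar from the topological study of colouring; see for instance~\cite{Wro}.) We prove \ref{decomp} in section 2, show in section 3 that weightings exist at all, and combine the two in section 4.

\section{Jumps across a prime hole}
Let $C$ be an odd hole of a tetragraph. A vertex outside $C$ with exactly one neighbour in $C$ is a {\em pendant}, and that neighbour is its {\em centre}. The {\em centre} of a clone of $c$ is $c$. If $C$ is prime, every vertex outside $C$ with a neighbour in $C$ is a pendant or a clone.

A {\em jump} is an induced path of length at least one, disjoint from $C$, such that each end is a pendant or a clone, and no internal vertex has a neighbour in $C$.

\begin{thm}\label{jump}
Let $C$ be an odd hole of a tetragraph, and let $y,y'$ be the ends of a jump. Let $d$ be the distance in $C$ between their centres.
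\begin{itemize}
\item If $y,y'$ are both pendants, then $d\le1$.
\item If $y,y'$ are both clones and $d=1$, then $y,y'$ are adjacent.
\item If $C$ is prime, then $d\le2$, and $y,y'$ have neighbours in $C$ that are equal or adjacent.
\end{itemize}
\end{thm}
\Proof
Let $C$ have vertices $c_0\CC c_{n-1}\DD c_0$, where $y,y'$ have centres $c_0,c_d$. Let $e\in\{0,1,2\}$ be the number of clones among $y,y'$. If $d=0$, or $d=e$, or $(d,e)=(1,0)$, then all three statements hold. So we may assume that either $(d,e)=(1,2)$, or $d>e$ and $d\ge2$.

There are two paths between $y,y'$ with interior in $C$, of lengths
$$|d-e|+2\quad\text{and}\quad n-d-e+2,$$
each of which makes a hole with the jump. (If $(d,e)=(1,2)$, the first is $y\DD c_1\DD c_2\DD y'$.) These lengths have opposite parity, so one of the two holes is a square. Since $n-d-e\ge2$, it is the first. Hence $y,y'$ are adjacent and $|d-e|=1$.

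Thus $(d,e)$ is $(1,2)$, $(2,1)$ or $(3,2)$. In the first two cases all three statements hold. In the last, $y'$ has the three neighbours $y,c_2,c_4$ in the hole obtained by replacing $c_0$ with $y$, and so $C$ is not prime. This proves \ref{jump}.~\bbox

We deduce \ref{decomp}, in the following form:

\begin{thm}\label{decomp2}
If a tetragraph $G$ has a prime hole $C$ that is not dominating, then $G$ has a guarded cutset.
\end{thm}
\Proof
Delete $V(C)$ and all vertices with a neighbour in $C$, and let $A$ be the vertex set of a component of what remains. Let $Y$ be the set of vertices outside $A$ with a neighbour in $A$. Every vertex of $Y$ is a pendant or a clone, and every two of them are the ends of a jump. Let $C$ have vertices $c_0\CC c_{n-1}\DD c_0$. If every vertex of $Y$ is adjacent to $c_0$ or $c_1$, then $Y\cup\{c_0,c_1\}$ is a guarded cutset, with $H=\{c_0,c_1\}$.

Suppose that $n\ge7$. By \ref{jump} the centres of the vertices in $Y$ are pairwise at distance at most two in $C$, so they lie among three consecutive vertices. Moreover, the centres of the pendants in $Y$ are pairwise equal or adjacent. So we may assume that all the centres are in $\{c_{n-1},c_0,c_1\}$, and those of the pendants are in $\{c_0,c_1\}$. Then every vertex of $Y$ is adjacent to $c_0$ or $c_1$, as required.

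Now let $n=5$. Again we may assume that the pendants in $Y$ have centres in $\{c_0,c_1\}$, and that some $q\in Y$ is adjacent to neither $c_0$ nor $c_1$. Thus $q$ is a clone of $c_3$. If $V(G)\ne A\cup Y\cup V(C)$, then \ref{jump} shows that $Y\cup V(C)$ is a guarded cutset, with $H=V(C)$. Otherwise, each neighbour of $c_3$ is one of $c_2,c_4$, or a clone of one of them that belongs to $Y$. All these vertices are adjacent to $q$, by \ref{jump}. So together with $q$ they form a guarded cutset separating $c_3$ from $c_0$, with $H=\{q\}$. This proves \ref{decomp2}.~\bbox

Next we show that prime holes can be moved to one side of such a cutset.

\begin{thm}\label{uncross}
Let $X$ be a guarded cutset of a tetragraph, with $A,B,H$ as in the definition. Every prime hole can be changed by swaps into a hole disjoint from $A$ or from $B$.
\end{thm}
\Proof
Among the holes obtainable by swaps, choose $Z$ with $|V(Z)\setminus X|$ minimum. Then $Z$ is prime, and the minimality implies:

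\step{1}{If a vertex of $H$ is a clone of $w\in V(Z)$, then $w\in X$.}
Suppose that $Z$ meets both $A$ and $B$. Then $Z$ is the union of two paths $P,Q$ with the same ends $y,y'\in X\setminus H$, such that the interior of $P$ is a nonempty subset of $A$, and the interior of $Q$ meets $B$. In particular $y,y'$ are nonadjacent. Choose $c,c'\in H$, equal or adjacent, such that $yc$ and $y'c'$ are edges.

Suppose that $c=c'$. Neither $P$ nor $Q$ is $y\DD c\DD y'$, so $c\notin V(Z)$. Hence $c$ is a clone of the only internal vertex of one of $P,Q$, contrary to (1). Thus $c,c'$ are adjacent.

We claim that we may assume $c\in V(Z)$. If neither of $c,c'$ is in $Z$, then the edge $cc'$ is a jump, and so by \ref{jump} one of them, say $c$, is a clone. Its centre is adjacent to $y$ and belongs to $X$ by (1), so it is an internal vertex of $Q$. Replacing this vertex by $c$ preserves all our assumptions, which proves the claim.

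So $c$ is the neighbour of $y$ in $Q$. Since $Q$ meets $B$, it is not $y\DD c\DD c'\DD y'$, and therefore $c'\notin V(Z)$. Thus $c'$ is a clone of a vertex $w$ adjacent to both $c$ and $y'$. But then $Q$ is $y\DD c\DD w\DD y'$, and so $w\in B$, contrary to (1). This proves \ref{uncross}.~\bbox

\section{Finding a weighting}
In this section we show that every tetragraph has a weighting. We will add one vertex at a time, in the order given by lexicographic breadth-first search~\cite{RTL}. (For other uses of the last vertex of this search in hereditary classes, see~\cite{ACTV}.) We need only the following standard fact. The vertices of a connected graph can be linearly ordered so that every vertex but the first has an earlier neighbour, and
\begin{quote}
$(*)$ if $t<u<v$, and $t$ is adjacent to $v$ and not to $u$, then some $w<t$ is adjacent to $u$ and not to $v$.
\end{quote}
In particular,
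\begin{quote}
$(**)$ if $t<u<v$ and $t$ is adjacent to $v$, then $u$ has a neighbour $w\le t$.
\end{quote}

For a vertex $z$, let $S_z$ be the graph whose vertices are the neighbours of $z$, two of them being adjacent if they have a common neighbour in $G$ other than $z$.

\begin{thm}\label{chordal}
Every non-null tetragraph $G$ has a vertex $z$ such that $S_z$ has no hole.
\end{thm}
\Proof
We may assume that $G$ is connected. Order its vertices as above, and let $z$ be the last. Suppose that $x_1\CC x_k\DD x_1$ is a hole of $S_z$, where $x_1$ is its earliest vertex. Reading subscripts modulo $k$, let $a_i\ne z$ be a common neighbour of $x_i,x_{i+1}$ in $G$. Then $a_i$ has no other neighbour in $\{x_1,\ldots,x_k\}$, and is not adjacent to $z$.

\step{1}{If $w$ is not adjacent to $z$, then $w$ is adjacent to at most one of $a_1,\ldots,a_k$.}
Suppose that $w$ is adjacent to $a_i$ and $a_j$, where $i\ne j$. Choose $x,x'\in\{x_1,\ldots,x_k\}$ with $x$ adjacent to $a_i$ and not to $a_j$, and $x'$ adjacent to $a_j$ and not to $a_i$. Since $G$ has no triangle, $z\DD x\DD a_i\DD w\DD a_j\DD x'\DD z$ is a hole of length six, a contradiction. This proves (1).

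\medskip
The vertex $x_1$ is not first in the order, for otherwise $x_1,a_2,z$ would violate $(*)$. Let $p$ be the earliest neighbour of $x_1$, and let $T=\{v:v\le p\}$. Thus $p<x_1$, and $G[T]$ is connected. By $(**)$ with $u=x_1$, no vertex of $T\setminus\{p\}$ is adjacent to any of $x_1,\ldots,x_k,z$. Also $p$ is not adjacent to $z$. If $p$ has a second neighbour in $\{x_1,\ldots,x_k\}$, then by symmetry we may assume it is $x_2$, and in that case we take $a_1=p$.

The cycle $x_1\DD a_1\DD x_2\CC x_k\DD a_k\DD x_1$ has even length at least eight, so it has a chord. Every chord has the form $a_sa_t$ with $1\le s<t\le k$; choose one with $t-s$ minimum. Since there are no triangles, $t\ge s+2$ and $(s,t)\ne(1,k)$. Thus
$$a_s\DD x_{s+1}\DD a_{s+1}\CC x_t\DD a_t\DD a_s$$
is an odd hole, say $C$. Write $a=a_{s+1}$. It is not adjacent to $x_1$.

\step{2}{Some neighbour $w$ of $a$ is not adjacent to $z$, and either belongs to $T$ or has a neighbour in $T$.}
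Since $a$ is adjacent to $x_{s+1}$ and not to $x_1$, we have $p<a$. If $a<x_1$, then $a$ has a neighbour in $T$ by $(**)$, as required. If $x_1<a$, then by $(*)$ some $w<x_1$ is adjacent to $a$ and not to $z$; and if $w\notin T$, then $w$ has a neighbour in $T$ by $(**)$. This proves (2).

\step{3}{With respect to $C$, the vertex $w$ is a pendant with centre $a$.}
Both neighbours of $a$ in $C$ are adjacent to $z$, so $w\notin V(C)$. By (1), any other neighbour of $w$ in $C$ is some $x_j$, where $s+3\le j\le t$. If there is one, choose $j$ maximum. Then
$$w\DD a\DD x_{s+1}\DD a_s\DD a_t\DD x_t\CC x_j\DD w$$
is a hole of length $6+2(t-j)$, a contradiction. This proves (3).

\medskip
Let
$$F=\big(T\cup\{w\}\cup\{x_1,\ldots,x_s\}\cup\{a_1,\ldots,a_{s-1}\}\big)\setminus\{a_s\}.$$
Then $F$ is disjoint from $V(C)$, and $G[F\cup\{a_s\}]$ is connected. No vertex of $F$ is adjacent to any of $x_{s+1},\ldots,x_t$. Moreover, each vertex of $F$ is adjacent to at most one of $a_s,\ldots,a_t$, by (1) and since $(s,t)\ne(1,k)$. So every vertex of $F$ with a neighbour in $C$ is a pendant, with centre among $a_s,\ldots,a_t$.

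There is a path of $G[F]$ from $w$ to a neighbour of $a_s$. Hence we may choose a shortest path of $G[F]$ between a pendant with centre $a$ and a pendant with some other centre. This path is a jump, and the two centres are nonadjacent, contrary to the first statement of \ref{jump}. This proves \ref{chordal}.~\bbox

We deduce:

\begin{thm}\label{nonzero}
Every tetragraph $G$ has a weighting. Consequently $[Z]\ne0$ for every odd cycle $Z$.
\end{thm}
\Proof
We use induction on $|V(G)|$. Let $z$ be as in \ref{chordal}, and let $f$ be a weighting of $G\setminus z$. If $x,x'$ are adjacent in $S_z$, choose a common neighbour $a\ne z$ and define
$$g(x,x')=f(x,a)+f(a,x').$$
This is even, and does not depend on $a$, since squares of $G\setminus z$ have weight zero.

The three vertices of a triangle of $S_z$ have a common neighbour in $G\setminus z$. For otherwise, choosing a common neighbour for each pair of them would give a hole of length six. So $g$ sums to zero around every triangle of $S_z$. Since $S_z$ has no hole, $g$ sums to zero around every cycle of $S_z$. We can therefore choose odd integers $f(z,x)$ such that $f(z,x')-f(z,x)=g(x,x')$ whenever $x,x'$ are adjacent in $S_z$. With $f(x,z)=-f(z,x)$, every square containing $z$ now has weight zero, and we have a weighting of $G$.

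An odd cycle has odd weight, and so is not in the span of the squares. This proves \ref{nonzero}.~\bbox

\section{Gluing across a cutset}
First we need to understand the graphs that are dominated by a prime hole.

\begin{thm}\label{dominating}
Let $C$ be a dominating prime hole of a tetragraph $G$. For every cycle $Z$, the vector $[Z]$ is an integer multiple of $[C]$.
\end{thm}
\Proof
By \ref{jump}, each edge with no end in $C$ lies in a square whose other three edges each have an end in $C$. So by adding integer multiples of squares to $Z$, we can make it zero on all edges with no end in $C$. Each clone forms a square with three vertices of $C$, and using these squares we can also make it zero on one of the two edges between each clone and $C$. What remains is an integer circulation on a subgraph whose only cycle is $C$. This proves \ref{dominating}.~\bbox

Let us say a basis $\mathcal{B}$ of $\mathcal{Q}(G)$ is {\em good} if for every prime hole $C$, one of $[C],-[C]$ belongs to $\mathcal{B}$.

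\begin{thm}\label{basis}
For every tetragraph $G$, the space $\mathcal{Q}(G)$ has a good basis.
\end{thm}
\Proof
We use induction on $|V(G)|$. If there is no prime hole, then $\mathcal{Q}(G)=0$ by \ref{split}. Suppose next that there is a prime hole $C$, and all prime holes are dominating. By \ref{nonzero} and \ref{dominating}, $\{[C]\}$ is a basis. If $C'$ is another prime hole, then each of $[C],[C']$ is an integer multiple of the other, so $[C']=\pm[C]$, and this basis is good.

By \ref{decomp2}, we may therefore assume that $G$ has a guarded cutset $X$, with $A,B,H$ as in the definition. Let $G_1=G[A\cup X]$ and $G_2=G[B\cup X]$, and let $\mathcal{B}_i$ be a good basis of $\mathcal{Q}(G_i)$ for $i=1,2$. Addition of cycles gives a linear map
$$\pi:\mathcal{Q}(G_1)\oplus\mathcal{Q}(G_2)\rightarrow\mathcal{Q}(G).$$

\step{1}{The map $\pi$ is onto, and its kernel is spanned by vectors of the form $(b_1,\pm b_2)$, where $b_1\in\mathcal{B}_1$ and $b_2\in\mathcal{B}_2$.}
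Since $G[X]$ is connected, the cycle space of $G$ is the sum of those of $G_1$ and $G_2$, and so $\pi$ is onto. The intersection of these two spaces is the cycle space of $G[X]$.

Let $S$ be a square contained in neither $G_1$ nor $G_2$. It has the form $y\DD a\DD y'\DD b\DD y$, where $a\in A$, $b\in B$ and $y,y'\in X\setminus H$. There is a path between $y,y'$ of length two or three with interior in $H$. Using this path we can write $S=S_1+S_2$, where $S_i$ is a cycle of $G_i$, and $|S_1|=|S_2|\in\{4,5\}$. It follows that the kernel of $\pi$ is spanned by
\begin{itemize}
\item the vectors $([S_1],[S_2])$, for all such squares $S$; and
\item the vectors $([Z],-[Z])$, for all cycles $Z$ of $G[X]$.
\end{itemize}
A vector of the first kind is zero if $S_1,S_2$ are squares. Otherwise they are prime holes, and the vector has the required form up to sign.

Now consider the second kind. If $|H|\le2$, then $G[X]$ is bipartite, since it is covered by the neighbourhoods of at most two adjacent vertices (or is a single vertex). Its holes are then all squares, so these vectors are zero. Otherwise $G[H]$ is a dominating prime hole $C$ of $G[X]$. By \ref{dominating} applied to $G[X]$, the vectors of the second kind are multiples of one of them, namely $([C],-[C])$, which has the required form up to sign. This proves (1).

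\medskip
Form a graph on the disjoint union of $\mathcal{B}_1$ and $\mathcal{B}_2$, joining $b_1$ to $b_2$ for each of the spanning vectors in (1). The members of any one component have the same image under $\pi$, up to sign; this image may be zero. Each spanning vector involves only one component. So if we take one image from each component whose images are nonzero, we obtain a basis $\mathcal{B}$ of $\mathcal{Q}(G)$.

Let $C$ be a prime hole of $G$. By \ref{uncross}, there is a prime hole $C'$ contained in $G_1$ or $G_2$ with $[C']=[C]$ in $\mathcal{Q}(G)$. Hence either $[C]=0$, or one of $[C],-[C]$ is in $\mathcal{B}$. The first is impossible by \ref{nonzero}, and so $\mathcal{B}$ is good. This proves \ref{basis}.~\bbox

Now we can prove \ref{weight}, restated here:

\begin{thm}\label{weight2}
Every tetragraph $G$ has a weighting in which every prime hole has weight $\pm1$.
\end{thm}
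\Proof
Take a good basis of $\mathcal{Q}(G)$, and let $\phi$ be a linear functional that takes a value $\pm1$ on each of its members. Then $\phi$ is zero on squares and $\pm1$ on prime holes. By \ref{split} and induction, $\phi([Z])$ is an integer with the same parity as $|Z|$, for every cycle $Z$.

Choose a maximal spanning forest, and give its edges weights $\pm1$. Every other edge makes a unique cycle $Z$ with the forest; choose the weight of the edge so that $f(Z)=\phi([Z])$. This weight is an odd integer. These cycles span the cycle space, so $f(Z)=\phi([Z])$ for every cycle $Z$. This proves \ref{weight2}.~\bbox

\section{Three colours?}
It remains open whether every tetragraph is three-colourable. By \ref{main} and \ref{three}, a counterexample would have chromatic number exactly four, and would contain both a hole of length five and a hole of length divisible by three.

There is some freedom that we have not used: in the proof of \ref{weight2}, the signs of $\phi$ on the good basis are arbitrary. To prove the conjecture it would be enough to choose them so that $3|\phi([Z])|\le|Z|$ for every cycle $Z$.

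Not every choice will do. Take a cycle $c_1\CC c_9\DD c_1$, and add a vertex adjacent to $c_1,c_4,c_7$. Then add a path of length six between $c_1$ and $c_3$, and join its middle vertex to $c_2$. This graph has no even hole, and its five holes of length five give a good basis. Its hole of length thirteen is a signed sum of all five, so a bad choice of signs gives that hole weight five. In this example a good choice is easy to find, but we do not know how to make one in general.

\begin{thebibliography}{99}
\bibitem{ACTV} P. Aboulker, P. Charbit, N. Trotignon and K. Vu\v{s}kovi\'c, ``Vertex elimination orderings for hereditary graph classes'', {\em Discrete Math.} 338 (2015), 825--834.
\bibitem{Chen1} R. Chen, ``Graphs with girth $2\ell+1$ and without longer odd holes are 3-colorable'', arXiv:2301.00112.
\bibitem{Chen2} R. Chen, ``Graphs with girth $2\ell$ and without longer even holes are 3-colorable'', arXiv:2509.01137.
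\bibitem{CS} M. Chudnovsky and P. Seymour, ``Proof of a conjecture of Plummer and Zha'', {\em J. Graph Theory} 103 (2023), 437--450.
\bibitem{Ger} A. M. H. Gerards, ``Homomorphisms of graphs into odd cycles'', {\em J. Graph Theory} 12 (1988), 73--83.
\bibitem{Lag} A. Lagoutte, ``Coloring graphs with no even hole $\ge6$: the triangle-free case'', {\em Electron. J. Combin.} 24 (2017), P3.8.
\bibitem{Minty} G. J. Minty, ``A theorem on $n$-coloring the points of a linear graph'', {\em Amer. Math. Monthly} 69 (1962), 623--624.
\bibitem{RTL} D. J. Rose, R. E. Tarjan and G. S. Lueker, ``Algorithmic aspects of vertex elimination on graphs'', {\em SIAM J. Comput.} 5 (1976), 266--283.
\bibitem{SS} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. IV. Consecutive holes'', {\em J. Combin. Theory, Ser. B} 132 (2018), 180--235.
\bibitem{WW} Y. Wang and R. Wu, ``Graphs with girth 8 and without longer even holes are 3-colorable'', arXiv:2605.27943.
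\bibitem{Wro} M. Wrochna, ``Square-free graphs are multiplicative'', {\em J. Combin. Theory, Ser. B} 122 (2017), 479--507.
\bibitem{WXX} D. Wu, B. Xu and Y. Xu, ``The chromatic number of heptagraphs'', arXiv:2206.01400.
\end{thebibliography}

\end{document}
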